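\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]

\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

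\title{Resurgence and Regularity in Positive Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bocci and Harbourne proved that the resurgence of the ideal $I$ of a
zero-dimensional subscheme of $\PP^N$ satisfies
$\rho(I)\le\reg(I)/\gamma(I)$. We work in characteristic $0$ with subschemes
of any dimension $n$ that are local complete intersections away from their
isolated points. We prove that
$\rho(I)\le\max\{\reg(I)/\gamma(I),\,(\lfloor n/2\rfloor+1)/2\}$,
and that the second term cannot be lowered for any $n\ge4$. Thus the
inequality of Bocci and Harbourne holds for all such subschemes of
dimension $n$ if and only if $n\le3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $I\subset k[\PP^N]$ be the
ideal of a subscheme $X$. The containment problem asks for which $m$ and $r$
the symbolic power $I^{(m)}$ lies in the ordinary power $I^r$. To study it,
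Bocci and Harbourne \cite{BH} introduced the {\it resurgence}
$\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\}$. By \cite{ELS} and \cite{HH}
it is at most the largest height $h$ of an associated prime of $I$. By the
recent work \cite{BHM} it is less than $h$ when $I$ is radical and $h\ge2$.

To compute $\rho(I)$ one needs bounds that depend on finer invariants. The
main theorem of \cite{BH}, Theorem 1.2.1 there, says that
\begin{equation}\label{BHineq}
\alpha(I)/\gamma(I)\le\rho(I)\le\reg(I)/\gamma(I),
\end{equation}
in notation recalled below. The lower bound holds for every $X$, but the
upper bound is proved only for $\dim X=0$. In this paper we find the
dimensions in which the upper bound holds, and the optimal constant with
which it must be supplemented in the others.

\subsection{Invariants and Known Bounds}

We write $I^{(m)}=\bigcap_P(I^mR_P\cap R)$, where $R=k[\PP^N]$ and $P$ runs
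over the associated primes of $I$. The least and greatest degrees of a
minimal generator of $I$ are $\alpha(I)$ and $\omega(I)$, and $\reg(I)$ is
the Castelnuovo--Mumford regularity. The Waldschmidt constant is
$\gamma(I)=\lim\alpha(I^{(m)})/m=\inf\alpha(I^{(m)})/m$. We have
$1\le\gamma(I)\le\alpha(I)\le\omega(I)\le\reg(I)$.

The upper bound in \eqref{BHineq} comes from the fact \cite{GGP} that, in
dimension $0$, the ideals $I^{(r)}$ and $I^r$ agree in degrees
$\ge r\reg(I)$. Ein, H\`a and Lazarsfeld \cite{EHL} proved the same fact for
smooth complex curves, so \eqref{BHineq} holds for these too. For smooth
complex varieties of any dimension they proved agreement in degrees
$\ge(r+N)\omega(I)-N$. This gives
$\rho(I)\le((N+2)\omega(I)-N)/(2\gamma(I))$, a bound with a factor that grows
with $N$. Guardo, Harbourne and Van Tuyl \cite{GHV} obtained the bound
$\omega(I)/\gamma(I)$ for all smooth $X$, but only for the asymptotic
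resurgence, which can be smaller than $\rho(I)$.

\subsection{Bounds in Every Dimension}

Some local hypothesis on $X$ is needed already for curves
(Example \ref{lines}). We call a nonempty closed subscheme
$X\subsetneq\PP^N$ {\it admissible} if it is a local complete intersection
at each of its non-isolated points. All zero-dimensional subschemes and all
smooth subschemes are admissible.

\begin{thm}\label{main}
Assume that $k$ has characteristic $0$. Let $I$ be the ideal of an admissible
subscheme of $\PP^N$ of dimension $n$, and let $\ell=\lfloor n/2\rfloor$.
\begin{itemize}
\item[(a)] If $m\ge r+\ell$ and $t\ge r\reg(I)$, then
$(I^{(m)})_t\subseteq I^r$.
\item[(b)] We have
$$\rho(I)\le\max\left\{\frac{\reg(I)}{\gamma(I)},\ \frac{\ell+1}{2}\right\}.$$
In particular, $\rho(I)\le\reg(I)/\gamma(I)$ if $n\le3$.
\end{itemize}
In arbitrary characteristic, {\rm(a)} and the displayed bound hold with
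$\ell=n$.
\end{thm}

The case $n=0$ is the upper bound of \cite{BH}. Our second theorem shows
that neither the range $n\le3$ nor the constant $(\ell+1)/2$ can be improved.

\begin{thm}\label{sharp}
Assume that $k$ has characteristic $0$. Let $n\ge4$ and
$\ell=\lfloor n/2\rfloor$. Some projective space contains an admissible
subscheme of dimension $n$ whose ideal $I$ satisfies
$$\rho(I)=\frac{\ell+1}{2}>\frac{\reg(I)}{\gamma(I)}.$$
The subscheme can be taken to be the disjoint union of a local complete
intersection and one fat point.
\end{thm}

\subsection{Application to smooth varieties}

For smooth varieties the second term of the maximum can often be dropped.

\begin{cor}\label{smooth}
Assume that $k$ has characteristic $0$, and let $I$ be the ideal of a smooth
variety $X\subsetneq\PP^N$ of dimension $n$. Suppose either that $n\le3$, or
that $N-n\ge4n$ and $\reg(I)\ge4n$. Then \eqref{BHineq} holds. If in addition
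$I$ has a linear resolution, then $\rho(I)=\alpha(I)/\gamma(I)$.
\end{cor}

\section{Preliminaries}

The first two subsections prepare for Theorem \ref{main}, and the last two
for Theorem \ref{sharp}.

\subsection{A Containment Principle}

As in \cite{GLP} and \cite{EHL}, we use a complex of vector bundles that is
exact only away from $X$. Its homology sheaves carry the obstructions to
writing a form as an element of $I^r$. Our point is that each extra order of
vanishing of the form removes two of these obstructions.

Let $X$ be admissible of dimension $n$, with ideal sheaf $\cI$. The sheaves
$\OO/\cI^m$ have no embedded points, so $(I^{(m)})_t=H^0(\cI^m(t))$. Fix
$r\ge1$. Let $\cF$ be the sheafification of the minimal free resolution of
$I$, and let $\cG=\cF^{\otimes r}$. For $a\ge0$ consider the complex
$$\cK^a:\qquad\cdots\to\cI^a\cG_1\to\cI^a\cG_0\to\cI^{a+r}\to0,$$
with $\cI^{a+r}$ in homological degree $-1$. We have
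$\cK^a\subseteq\cK^{a-1}$. The homology sheaves $\cH_i(\cK^a)$ are supported
on $X$, and $\cH_{-1}(\cK^a)=0$.

Let $P^\circ\subseteq\PP^N$ be the complement of the isolated points of $X$.
Choose a finite affine cover of $\PP^N$ all of whose members but one lie in
$P^\circ$. Then alternating \v Cech cochains of positive degree live on
affine subsets of $P^\circ$. We write $\partial$ for the differential of
$\cK^a$ and $\delta$ for the \v Cech differential, with signs chosen so that
the total differential is $D=\partial+\delta$.

A class in the hypercohomology group $\HH^1(\cK^a(t))$ is represented by a
cocycle $z=\sum_qz_q$ with $z_q\in\check C^q(\cK^a_{q-1}(t))$. We say that
the class has {\it level} $\ge q$ if we can choose $z$ with
$z_0=\cdots=z_{q-1}=0$. A form $f\in H^0(\cI^{a+r}(t))$ is itself such a
cocycle, and we denote its class by $[f]$.

\begin{lem}\label{principle}
Let $f\in H^0(\cI^r(t))$ with $t\ge r\reg(I)$. If $[f]\in\HH^1(\cK^0(t))$ has
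level $\ge n+1$, then $f\in I^r$.
\end{lem}

\begin{proof}
The classes of level $\ge q$ modulo those of level $\ge q+1$ form a
subquotient of $H^q(\cH_{q-1}(\cK^0)(t))$, which is zero for $q>n$. Hence
$[f]=0$, and so $f$ is in the image of $\HH^0(\cG(t))$. Each $\cG_i$ is a sum
of bundles $\OO(-b)$ with $b\le r\reg(I)+i$, so $H^i(\cG_i(t))=0$ for all
$i>0$. Therefore $H^0(\cG_0(t))\to\HH^0(\cG(t))$ is onto. The image of
$H^0(\cG_0(t))$ in $H^0(\cI^r(t))$ is $(I^r)_t$.
\end{proof}

\subsection{Preliminary Lemmas}

We first describe the homology of $\cK^a$.

\begin{lem}\label{local}
The following hold on $P^\circ$ for $a\ge1$ and $i\ge0$.
\begin{itemize}
\item[(a)] The map $\cH_i(\cK^a)\to\cH_i(\cK^{a-1})$ is zero.
\item[(b)] In characteristic $0$, the resulting exact sequence
$$0\to\cH_{i+1}(\cK^{a-1})\to\cH_{i+1}(\cK^{a-1}/\cK^a)\to\cH_i(\cK^a)\to0$$
splits.
\end{itemize}
\end{lem}

\begin{proof}
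(a) Near a point of $X\cap P^\circ$ the ideal $\cI$ is generated by a regular
sequence $s_1,\ldots,s_h$. This makes the local ring flat over the polynomial
ring $T=k[s_1,\ldots,s_h]$. Let $\mathfrak n=(s_1,\ldots,s_h)\subset T$, and
let $G$ be the $r$th tensor power of the Koszul resolution of $\mathfrak n$.
Thus $G_i$ is free and generated in degree $r+i$. Let $K^a$ be the complex
$\mathfrak n^aG\to\mathfrak n^{a+r}$. Two free resolutions of $\cI$ are
homotopy equivalent. So locally we have homotopy equivalences
$\cK^a\simeq\OO\otimes_TK^a$, compatible with the inclusions. It therefore
suffices to show, for all $a\ge0$, that $H_i(K^a)$ is concentrated in degree
$a+r+i$.

If $h=1$ then $K^a$ is exact, so let $h\ge2$. On $\PP^{h-1}$ the complex
$\widetilde G\to\OO\to0$ is exact. Its sheaf $Z_{i+1}$ of $(i+1)$-cycles is
resolved by $\widetilde G_{i+2},\widetilde G_{i+3},\ldots$, and so is
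$(r+i+2)$-regular. Since $H_i(K^0)_w$ embeds in $H^1(Z_{i+1}(w))$, it
vanishes for $w>r+i$. If $w>a+r+i$, the degree $w$ parts of $K^a$ and $K^0$
agree in homological degrees $\le i+1$, so $H_i(K^a)_w=0$. If $w<a+r+i$, then
already $(\mathfrak n^aG_i)_w=0$.

(b) Locally the sequence is obtained from the corresponding sequence for the
complexes $K^a$ by applying $\OO_X\otimes_k-$. The latter is a sequence of
rational representations of $GL_h$, with middle term
$$W=(\mathfrak n^{a-1}/\mathfrak n^a)\otimes_k(G_{i+1}/\mathfrak nG_{i+1}).$$
Fix, for each $h$, an invariant complement of $H_{i+1}(K^{a-1})$ in $W$. Two
regular sequences generating $\cI$ differ locally by a matrix
$g\in GL_h(\OO)$, and the exterior powers of $g$ identify their Koszul
complexes. Comparison maps between resolutions are unique up to homotopy.
Hence the two identifications of $\cH_{i+1}(\cK^{a-1}/\cK^a)$ with
$\OO_X\otimes W$ differ by the action of $g|_X$. This action preserves the
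chosen complement, so the local splittings glue.
\end{proof}

\begin{lem}\label{levels}
Assume that $k$ has characteristic $0$.
\begin{itemize}
\item[(a)] For $a\ge0$ and $f\in H^0(\cI^{a+r}(t))$, the class
$[f]\in\HH^1(\cK^a(t))$ has level $\ge2$.
\item[(b)] For $a,q\ge1$, the map $\HH^1(\cK^a(t))\to\HH^1(\cK^{a-1}(t))$
sends classes of level $\ge q$ to classes of level $\ge q+2$.
\end{itemize}
In arbitrary characteristic the same holds with $1$ and $q+1$ in place of $2$
and $q+2$.
\end{lem}

\begin{proof}
The last assertion follows from $\cH_{-1}(\cK^a)=0$ and
Lemma \ref{local}(a): in each case the first nonzero component of the cocycle
has the form $\partial b$, and we subtract $Db$.

(a) The cokernel of $\cK^a_1\to\cK^a_0$ is $\cI^a\otimes\cI^{\otimes r}$. On
$P^\circ$ we have $\cI^{a+r}=\Sym^{a+r}\cI$, so symmetrization splits the
surjection $\cI^a\otimes\cI^{\otimes r}\to\cI^{a+r}$ there. This surjection
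is an isomorphism on a punctured neighborhood of each isolated point of $X$.
Thus $f$ lifts to a global section of $\cI^a\otimes\cI^{\otimes r}(t)$.
Represent this section by $b\in\check C^0(\cK^a_0(t))$. Then $\partial b=f$,
and $\delta b=\partial b'$ for some $b'\in\check C^1(\cK^a_1(t))$. The
cocycle $f-D(b-b')=\delta b'$ has \v Cech degree $2$.

(b) Let $z=z_q+z_{q+1}+\cdots$ be a cocycle for $\cK^a(t)$. Then $z_q$
defines a \v Cech cocycle with values in $\cH_{q-1}(\cK^a)(t)$. The splitting
of Lemma \ref{local}(b) lifts it to a \v Cech cocycle with values in
$\cH_q(\cK^{a-1}/\cK^a)(t)$. Represent the lift by
$b\in\check C^q(\cK^{a-1}_q(t))$. After changing $b$ by a cochain of
$\cK^a(t)$, we have $\partial b=z_q$. Since the lift is a cocycle, we can
write $\delta b=\partial b'+b''$ with
$b'\in\check C^{q+1}(\cK^{a-1}_{q+1}(t))$ and
$b''\in\check C^{q+1}(\cK^a_q(t))$. Now
$$z-D(b-b')=(z_{q+1}-b'')+(\text{terms of \v Cech degree}\ge q+2).$$
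The first term is a $\partial$-cycle and has values in $\cK^a(t)$. By
Lemma \ref{local}(a) it is a $\partial$-boundary in $\cK^{a-1}(t)$, so it can
be removed as well.
\end{proof}

\subsection{A Construction for Optimality}

For the rest of this section $k$ has characteristic $0$ and $n\ge4$. Put
$\ell=\lfloor n/2\rfloor$ and $v=2\ell+1$. Let $F=(\PP^2)^\ell$, and write
$\OO(j)=\OO_F(j,\ldots,j)$. Regularity on $F$ refers to $\OO(1)$. Let
$x_0\in H^0(\OO(1))$ be the product of one coordinate from each factor. For a
large multiple $e$ of $2\cdot\ell!$, set
$$L=\OO_F(e,e/2,\ldots,e/\ell),\qquad t_0=2e+\frac{e}{2\ell}.$$
By a {\it constant} we mean a nonnegative integer independent of $e$. Our
goal is the following.

\begin{prop}\label{key}
For $e\gg0$ there is a local complete intersection $X$ of pure dimension $n$
in some projective space such that $\reg(I(X))\le e+2n+1$, and such that
$I(X)^{(\ell+1)}$ contains a form of degree at least $t_0$ that is not in
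$I(X)^2$.
\end{prop}

In this subsection we construct the form on a vector bundle over $F$. The
degree of $L^{-a}(j)$ on the $\nu$th factor of $F$ is $j-ae/\nu$. So the
K\"unneth formula gives
\begin{equation}\label{van1}
H^q(L^{-a}(j))=0\quad\text{for }a\ge1,\ j\ge e,\ q>2a-2.
\end{equation}
Now let $\kappa$ be a constant, let $e\gg0$, and let
$t_0\le j\le t_0+\kappa$. Then $j-ae/\nu$ is positive for $a\le2\nu$ and is
at most $-3$ for $a>2\nu$. Hence, for $1\le a\le v$,
\begin{equation}\label{van2}
H^q(L^{-a}(j))\ne0\quad\text{if and only if}\quad q=2\lfloor(a-1)/2\rfloor.
\end{equation}
Let $U=H^0(L)$, let $\cS$ be the kernel of $U\otimes\OO\to L$, and let
$\cT=\cS^*$. Thus
\begin{equation}\label{Tseq}
0\to L^{-1}\to U^*\otimes\OO\to\cT\to0.
\end{equation}

\begin{lem}\label{embed}
There are a constant $c$ and an exact sequence of vector bundles
$0\to\Lambda^2\cT\to\cE\to\cQ\to0$, where $\cE$ is a sum of copies of
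$\OO(c)$, with the following property. For each constant $\kappa$ and all
$e\gg0$, we have $H^{a-2}(L^{-a}\otimes\cQ^{\otimes i}(t_0+\kappa))=0$
whenever $a$ is odd, $1\le a\le v$ and $1\le i\le\ell$.
\end{lem}

\begin{proof}
Call a bundle $\cM$, depending on $e$, {\it bounded} if it is $c$-regular for
some constant $c$. The map $H^0(\cM(c))\otimes\OO(-c)\to\cM$ is then
surjective. It is also surjective on sections after twisting by any $j\ge c$,
so its kernel is bounded. Hence $\cM$ has a resolution, possibly infinite,
whose $p$th term is a sum of copies of $\OO(-c_p)$ for a constant $c_p$.
Tensoring two such resolutions shows that tensor products of bounded bundles
are bounded. So are direct summands.

The bundle $\cS$ is bounded, because $U\otimes H^0(\OO(j))\to H^0(L(j))$ is
onto for $j\ge0$. So $\Lambda^2\cS$ is bounded, and we get a surjection
$\cE^*\to\Lambda^2\cS$ with bounded kernel $\cQ^*$. Dualizing a resolution of
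$(\cQ^*)^{\otimes i}$ gives a right resolution of $\cQ^{\otimes i}$ by sums
of bundles $\OO(c_p)$. Finally, \eqref{van2} gives
$H^{a-2-p}(L^{-a}(t_0+\kappa+c_p))=0$ for $0\le p\le a-2$.
\end{proof}

We will work with graded $\OO_F$-algebras, and we call their grading the
{\it weight}. Let $\cB$ be such an algebra and let $\cN$ be a direct summand
of $\cB_w$. Given an embedding $\cN\subseteq\cP$ as a subbundle, the
{\it extension of $\cB$ along $\cN\subseteq\cP$} is
$\cB\otimes_{\Sym\cN}\Sym\cP$, with $\cP$ in weight $w$. Locally on $F$ it is
a polynomial ring over $\cB$. It has an increasing filtration by
$\cB$-modules with quotients $\cB\otimes\Sym^i(\cP/\cN)$, $i\ge0$.

Let $V=k^v$. Put
$$\cA^0=\Sym(V\otimes U^*)\otimes\OO=\OO[y],\qquad\cB^0=\Sym(V\otimes\cT),$$
with generators in weight $1$. Let $\cB$ be the extension of $\cB^0$ along
$\Lambda^2V\otimes\Lambda^2\cT\subseteq\Lambda^2V\otimes\cE$, and let
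$\cA=\cA^0\otimes\Sym(\Lambda^2V\otimes\cE)$. Write $\cB^0=\cA^0/\cJ^0$ and
$\cB=\cA/\cJ$.

Concretely, a point of $\Spec\cA$ over $x\in F$ consists of sections
$y_1,\ldots,y_v\in U$ and vectors $W_{ij}\in\cE^*_x$ for $i<j$. Let
$w_{ij}\in\Lambda^2\cS_x\subseteq\Lambda^2U$ be the image of $W_{ij}$. Then
$\Spec\cB$ is defined by the equations
$$y_i(x)=0,\qquad w_{ij}=y_i\wedge y_j.$$

All of this is $GL(V)$-equivariant, and in weight $w$ only polynomial
representations of degree $w$ occur. For any graded sheaf or vector space $M$
of this kind, write $M=M^{\rm ext}\oplus M^{\rm res}$. Here the
{\it exterior part} $M^{\rm ext}$ is the sum of the isotypic components of
the representations $\Lambda^wV$, and $M^{\rm res}$ is the sum of the other
isotypic components. Thus $M^{\rm ext}_w=0$ for $w>v$. The
Littlewood--Richardson rule gives
\begin{equation}\label{LR}
(M^{\rm res}\otimes M')^{\rm ext}=0.
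\end{equation}

We need one result on Schur functors $S_\lambda$. For a vector space $E$, the
equivariant minimal free resolution of the exterior algebra $\Lambda E$ over
$\Sym(\Lambda^2E)$ has $i$th term
\begin{equation}\label{JW}
\bigoplus_\lambda S_\lambda E\otimes\Sym(\Lambda^2E).
\end{equation}
The sum is over the self-conjugate partitions
$\lambda=(a_1,\ldots,a_p\,|\,a_1,\ldots,a_p)$, in Frobenius notation, with
$a_1+\cdots+a_p=i$. This is the theorem of J\'ozefiak and Weyman \cite{JW}
and Sigg \cite{Si}: the Koszul complex that computes the generators is the
cochain complex of the free two-step nilpotent Lie algebra on $E^*$. Note
that each such $\lambda$ has at most $i+1$ rows.

\begin{lem}\label{extreg}
For $j\ge e$ and every $w$, the bundle $\cB^{\rm ext}_w(j)$ has no higher
cohomology, and $H^0(\cA^{\rm ext}_w(j))\to H^0(\cB^{\rm ext}_w(j))$ is onto.
\end{lem}

\begin{proof}
We may assume $w\le v$. In these weights the functor
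$M\mapsto\bigoplus_w\Hom_{GL(V)}(\Lambda^wV,M_w)$ is exact. It respects
tensor products, with the sign rule for factors of odd weight. So it takes
$\cA$ to $\Lambda U^*\otimes\Sym\cE$, and $\cB$ to
$\Lambda\cT\otimes_{\Sym(\Lambda^2\cT)}\Sym\cE$. By \eqref{JW} and flatness,
the latter has a resolution whose $i$th term is a sum of bundles
$S_\lambda\cT\otimes\Sym\cE$, where $\lambda$ has at most $i+1$ rows. The
zeroth term is $(\OO\oplus\cT)\otimes\Sym\cE$.

The Schur complex \cite{ABW} of \eqref{Tseq} resolves $S_\lambda\cT$. Its
$a$th term is $S_{\lambda/(1^a)}U^*\otimes L^{-a}$, which is zero for
$a>i+1$. If $q\ge i$ and $a\le i+1$, then $q+a>2a-2$. So \eqref{van1} gives
$H^q(S_\lambda\cT(j))=0$ for $q\ge\max\{i,1\}$ and $j\ge e$. Tensoring with
$\Sym\cE$ only increases $j$. This proves the vanishing, and shows that the
zeroth term of the resolution maps onto the sections in question. Finally,
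$U^*\otimes H^0(\OO(j))\to H^0(\cT(j))$ is onto by \eqref{van1}.
\end{proof}

Let $J=\bigoplus_jH^0(\cJ(j))$, an ideal of $A=\bigoplus_jH^0(\cA(j))$. The
integral in the next proof is modeled on the transgression formula of Chern
and Simons \cite{CS}.

\begin{lem}\label{form}
Let $\kappa$ be a constant and let $e\gg0$. There is a section $f$ of
$\cA^{\rm ext}_v(t_0)$ that lies in $\cJ^{\ell+1}(t_0)$ and satisfies
$x_0^\kappa f\notin J^2$.
\end{lem}

\begin{proof}
Every element of $A$ of odd weight lies in $(y)A$. So the weight $v$ part of
$J^2$ lies in $(y)J$, and it suffices to arrange that
$x_0^\kappa f\notin(y)J$.

We first find a section $\Delta$ of $(\cJ^0_v)^{\rm ext}(t_0)$ with
$x_0^\kappa\Delta\notin(y)J$. For a graded $\OO[y]$-module $\cM$, let
$\overline\cM=\cM\otimes^{\bf L}_{k[y]}k$ be its Koszul complex on the
variables $y$. The natural map $H^0(\cM(j))\to\HH^0(\overline\cM(j))$ kills
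$(y)H^0(\cM(j))$. The algebra $\cB^0$ has a linear resolution with terms
$\Lambda^aV\otimes L^{-a}\otimes k[y]$. Therefore
$$\overline{\cB^0}_a\simeq\Lambda^aV\otimes L^{-a}[a],\qquad
\overline{\cJ^0}_v\simeq\Lambda^vV\otimes L^{-v}[2\ell].$$
The same resolution shows that the map
$$H^0(\cJ^0_v(t_0))\to\HH^0(\overline{\cJ^0}_v(t_0))
=\Lambda^vV\otimes H^{2\ell}(L^{-v}(t_0))$$
is onto, since $H^a(L^{-a}(t_0))=0$ for $1\le a\le2\ell$ by \eqref{van2}.
Multiplication by $x_0^\kappa$ is onto on top cohomology, and
$H^{2\ell}(L^{-v}(t_0+\kappa))\ne0$. So there is a section $\Delta$ such that
$x_0^\kappa\Delta$ has nonzero image in
$\HH^0(\overline{\cJ^0}_v(t_0+\kappa))$. By equivariance we can take $\Delta$
in the exterior part.

We claim that this group injects into $\HH^0(\overline{\cJ}_v(t_0+\kappa))$.
Since $v$ is odd, $\overline{\cA^0}_v$ and $\overline\cA_v$ are exact. So the
map in question is
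$$\HH^{-1}(\overline{\cB^0}_v(t_0+\kappa))\to
\HH^{-1}(\overline{\cB}_v(t_0+\kappa)).$$
The complex $(\overline{\cB/\cB^0})_v$ has a filtration with quotients
$$\Lambda^aV\otimes L^{-a}\otimes\Sym^i(\Lambda^2V\otimes\cQ)[a],
\qquad a=v-2i,\quad1\le i\le\ell.$$
By Lemma \ref{embed}, each of these has $\HH^{-2}=0$ after twisting by
$t_0+\kappa$. This proves the claim. Hence $x_0^\kappa\Delta\notin(y)J$.

By Cauchy's formula, $\Delta=\phi(y_1\wedge\cdots\wedge y_v)$ for some map
$\phi:\Lambda^vU\otimes\OO\to\OO(t_0)$. Since $\Delta$ vanishes on
$\Spec\cB^0$, the map $\phi$ kills $\Lambda^v\cS$. Let
$\epsilon_1,\ldots,\epsilon_v$ be the standard basis of $V^*$. We compute in
the commutative algebra $\bigoplus_p\Lambda^pV^*\otimes\Lambda^pU$, with
coefficients in $\cA$. Put
$${\bf y}=\sum_i\epsilon_i\otimes y_i,\qquad
{\bf w}=2\sum_{i<j}(\epsilon_i\wedge\epsilon_j)\otimes w_{ij}.$$
The coordinates of ${\bf w}-{\bf y}^2$ belong to $J$. Define the polynomial
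$$\Phi(\eta,\zeta)=\int_0^\eta(\zeta-\tau^2)^\ell\,d\tau\in{\bf Q}[\eta,\zeta].$$
Identifying $\Lambda^vV^*$ with $k$, we set $f=\phi(\Phi({\bf y},{\bf w}))$.
This is a section of $\cA^{\rm ext}_v(t_0)$.

Locally on $F$, choose $\xi\in U$ that generates $L$. Write
$y_i=y_i'+s_i\xi$ with $y_i'$ in $\cS$, so that $s_i\in\cJ$. Accordingly
${\bf y}={\bf y}'+\sigma$, where $\sigma=\sum_is_i\epsilon_i\otimes\xi$. Since
$\sigma^2=0$, we have
$$\Phi({\bf y},{\bf w})=\Phi({\bf y}',{\bf w})+\sigma\,({\bf w}-{\bf y}'^2)^\ell.$$
The first term takes values in $\Lambda^v\cS$, so $\phi$ kills it. The second
has coordinates in $\cJ^{\ell+1}$. Thus $f$ lies in $\cJ^{\ell+1}(t_0)$.

Finally, let $\beta=\int_0^1(1-\tau^2)^\ell d\tau$, a nonzero rational number.
Then $\Phi(\eta,\zeta)-\beta\eta^v$ is divisible by $\eta(\zeta-\eta^2)$.
Hence $f\equiv\beta\,v!\,\Delta$ modulo $(y)J$, and so
$x_0^\kappa f\notin(y)J$.
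\end{proof}

\subsection{Passing to Projective Space}

Lemma \ref{extreg} controls only the exterior part of $\cB$. We now enlarge
$\cB$ so as to control the rest.

\begin{lem}\label{enlarge}
There is a $GL(V)$-equivariant algebra $\cB'\supseteq\cB$, obtained by
finitely many extensions, with the following properties. It has the same
exterior part as $\cB$. For each $w$, the bundle $(\cB'_w)^{\rm res}(w)$ is
either $0$-regular or a sum of bundles $\OO(j)$ with $j\ge0$.
\end{lem}

\begin{proof}
For $w=2,3,\ldots,2\ell e$ in turn, let $\cN$ be the non-exterior part of the
current algebra in weight $w$. Extend along
$\cN\subseteq\cP=H^0(\cN^*(j))^*\otimes\OO(j)$ for some $j\gg0$. This leaves
lower weights unchanged and replaces $\cN$ by $\cP$. By \eqref{LR} it does
not change the exterior part. Let $\cB'$ be the result. The assertion holds
for $w\le2\ell e$, so it suffices to show that every $\cB'_w$ is
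$2\ell e$-regular.

Consider the following property of a bundle $\cM$:
$$(*)\qquad H^q(\cM(j_1,\ldots,j_\ell))=0\quad
\text{whenever }q>0\text{ and all }j_\nu\ge(2\ell-q)e.$$
Call a bundle {\it tame} if tensoring with it preserves $(*)$. Tame bundles
are closed under tensor products, summands, extensions, and quotients by tame
subbundles. The bundles $\OO(j)$ with $j\ge0$ are tame, and $\cT$ is tame by
\eqref{Tseq}. So the graded pieces of $\cB^0$ are tame. The filtration of an
extension now shows, by induction, that the graded pieces of $\cB$ and $\cB'$
are tame. Since $\OO$ satisfies $(*)$, so does every tame bundle, and $(*)$
implies $2\ell e$-regularity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $t_1=t_0+c\ell$ and $t=t_1+(\ell+1)^2$. Take $f$ as in Lemma \ref{form},
for the constant $\kappa=t+v-t_0$.

{\it Step 1: a subscheme of $F\times{\bf A}^M$.}
Let $\widetilde\cB=\bigoplus_w\cB'_w(w)$. For large $w_0$, let $k[z]$ be the
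symmetric algebra on
$$\bigoplus_{w=1}^{w_0}\Bigl(H^0(\cA_w(w))\oplus H^0(\widetilde\cB^{\rm res}_w)\Bigr),$$
graded by weight. The map $\OO[z]\to\widetilde\cB$ is surjective; call its
kernel $\cJ'$. Since $\Spec\widetilde\cB$ is smooth over $F$, the ideal $\cJ'$
defines a local complete intersection.

As $F$ is projective, $\bigoplus_{w>v}H^0(\widetilde\cB_w)$ is a finite
$k[z]$-module. So after increasing $w_0$, the image of $k[z]$ contains
$H^0(\widetilde\cB^{\rm res}_w)$ for every $w$. Let $j\ge e$. By Lemmas
\ref{extreg} and \ref{enlarge}, the bundle $\widetilde\cB_w(j)$ has no higher
cohomology, and $k[z]_w\otimes H^0(\OO(j))$ maps onto its sections. Therefore
\begin{equation}\label{Jreg}
H^q(\cJ'_w(j))=0\quad\text{for all }w,\ q>0,\ j\ge e.
\end{equation}

Let $F^\circ=\{x_0\ne0\}=\Spec k[u]$, where $u$ consists of $\ell$ pairs of
variables. Trivialize $\OO(j)$ on $F^\circ$ by $x_0^j$. Then
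$\cA|_{F^\circ}=k[u,y,W]$, and $f$ becomes a polynomial of degree at most
$t_1$ in each pair of variables $u$. The variables $y$ and $W$ extend to
global sections of $\cA_1(1)$ and $\cA_2(2)$, which span subrepresentations.
So we may count them among the variables $z$. In this way $f$ becomes a
polynomial in $u,z$ that lies in $(\cJ')^{\ell+1}$ over $F^\circ$. It extends
to an element $f'$ of $k[z]_v^{\rm ext}\otimes H^0(\OO(t))$.

Let $J'=\bigoplus_jH^0(\cJ'(j))$. We claim that
\begin{equation}\label{notin}
f'\notin(J')^2.
\end{equation}
Otherwise, by \eqref{LR}, $f'$ is a sum of products of two elements of
$(J')^{\rm ext}$. Again by \eqref{LR}, such elements involve only the
variables from the spaces $H^0(\cA_w(w))$. Evaluating these variables gives a
homomorphism to $A$. It sends $(J')^{\rm ext}$ into $J$, because
$\cB\to\cB'$ is injective. It sends $f'$ to $x_0^\kappa f$. This contradicts
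Lemma \ref{form}.

Now substitute $z^w$ for each variable $z$ of weight $w$, and give the new
variables degree $1$. This is a finite free extension of polynomial rings. So
it preserves \eqref{Jreg}, \eqref{notin}, flatness over $F$, pure dimension,
and the local complete intersection property. We keep the same notation after
the substitution.

{\it Step 2: cutting down to dimension $n$.}
Adjoin a variable $z_0$. Let $Z\subseteq Y=F\times\PP^M$ be defined by
$\cJ'[z_0]$. It is a local complete intersection of pure dimension greater
than $n$. It contains $F_0=F\times\{z=0\}$, and none of its components lies
in the divisor $x_0z_0=0$.

The linear system $H^0(\OO_F(1))\otimes k[z]_{v+1}$ has base locus $F_0$, and
$\dim F_0=2\ell\le n$. Let $X$ be the intersection of $Z$ with $\dim Z-n$
general members of this system. Then $X$ is a local complete intersection of
pure dimension $n$, and none of its components lies in $x_0z_0=0$. Embed $Y$
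in $\PP^N$ by the complete linear system of $H=\OO_F(1)\boxtimes\OO(d_0)$,
where $d_0\gg0$.

For $i\gg0$, the sheaves $\cI_Z(0,i)$ and $\OO_Z(0,i)$ have no higher direct
images on $F$, and the direct image of the first is
$\bigoplus_{w\le i}\cJ'_w$. So by \eqref{Jreg}, the sheaves $\cI_Z(j,i)$ and
$\OO_Z(j,i)$ have no higher cohomology for such $i$ and all $j\ge e$. The
Koszul resolution of $\cI_X/\cI_Z$ has a sum of copies of
$\OO_Z(-p,-p(v+1))$ in position $p-1$. For $j\ge e+2\ell$ and $q\ge1$ we have
$$H^{q+p-1}\bigl(\OO_Z(j-p,\,jd_0-p(v+1))\bigr)=0.$$
Indeed, if $p\le2\ell$ then $j-p\ge e$. If $p>2\ell$, the group is the
cohomology of a sheaf on $F$ in a degree greater than $\dim F$.

It follows that $H^q(Y,\cI_X\otimes H^j)=0$ for $q>0$ and $j\ge e+2\ell$. For
these $j$, then, $\OO_X(j)$ has no higher cohomology. Since $Y$ is
projectively normal, all sections of $\OO_X(j)$ come from $\PP^N$. Hence
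$\reg(I(X))\le e+2\ell+n+1\le e+2n+1$.

{\it Step 3: lifting the form.}
The section $x_0z_0^{d_0}$ is a coordinate on $\PP^N$. It defines a chart
${\bf A}^N$ that meets $Y$ in $\Spec k[u,z]$, and $u,z$ are among the
coordinates of ${\bf A}^N$. Regard $f(u,z)$ as a polynomial on ${\bf A}^N$.
It lies in the $(\ell+1)$st power of the ideal of $X\cap{\bf A}^N$.

Each monomial of $f$ is a product of at most $t_1+v$ monomials $\mu$, where
$\mu$ is either a single $z$ or a product of at most one variable from each
pair $u$. Such a $\mu$ has degree at most $\ell$, and it agrees on $Y$ with a
coordinate $\xi_\mu$ of ${\bf A}^N$. Write $\mu=\xi_\mu+(\mu-\xi_\mu)$,
expand, and discard the terms with more than $\ell$ factors $\mu-\xi_\mu$. The
discarded terms lie in the $(\ell+1)$st power of the ideal of $Y$. What
remains has degree at most $t_1+v+\ell^2=t$. Homogenize it to a form $g$ of
degree $t$. Since ${\bf A}^N$ contains all associated points of $X$, we have
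$g\in I(X)^{(\ell+1)}$.

On $F\times{\bf A}^M$, where we put $z_0=1$, the form $g$ restricts to $f'$.
Each form in $I(X)$ restricts to a section of a twist of $\cJ'+(z)^{v+1}$, so
its components of degree at most $v$ in $z$ belong to $J'$. Thus
$g\in I(X)^2$ would imply $f'\in(J')^2$, contrary to \eqref{notin}.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $f\in(I^{(m)})_t\subseteq H^0(\cI^{r+\ell}(t))$. Apply
Lemma \ref{levels}(a) with $a=\ell$, and then apply Lemma \ref{levels}(b)
$\ell$ times. The class of $f$ in $\HH^1(\cK^0(t))$ has level at least
$2\ell+2\ge n+1$. In arbitrary characteristic, with $\ell=n$, its level is at
least $n+1$. In both cases $f\in I^r$ by Lemma \ref{principle}.

(b) Suppose that $I^{(m)}\not\subseteq I^r$ and $m/r>\reg(I)/\gamma(I)$. Then
$m>r\ge2$, and $\alpha(I^{(m)})\ge m\gamma(I)>r\reg(I)$. By (a) we must have
$1\le m-r\le\ell-1$. Hence $m/r\le1+(\ell-1)/2=(\ell+1)/2$.
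\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $X\subset\PP^N$ as in Proposition \ref{key}, with a form
$g\in I(X)^{(\ell+1)}\setminus I(X)^2$ of degree $t\ge t_0$. Regard $\PP^N$
as the hyperplane $x_{N+1}=0$ of $\PP^{N+1}$. Let $P$ be the ideal of the
point $[0:\cdots:0:1]$, and let $s=\lfloor t_0/(\ell+1)\rfloor$. Put
$$I=(I(X),x_{N+1})\cap P^s.$$
This ideal defines an admissible subscheme of dimension $n$. Since
$g\in P^t\subseteq P^{(\ell+1)s}$, we have $g\in I^{(\ell+1)}$. Setting
$x_{N+1}=0$ shows that $g\notin I^2$. Thus $\rho(I)\ge(\ell+1)/2$.

Since $I^{(m)}\subseteq P^{ms}$, we have $\gamma(I)\ge s$. The ideal
$(I(X),x_{N+1})+P^s$ contains all forms of degree $s$. So the Mayer--Vietoris
sequence gives $\reg(I)\le\max\{\reg(I(X)),s+1\}$. As $\ell\ge2$, we have
$s\le e$, and therefore
$$\frac{\reg(I)}{\gamma(I)}\le\frac{e+2n+1}{s}.$$
As $e\to\infty$, the right side tends to $(\ell+1)/(2+\frac1{2\ell})$, which
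is less than $(\ell+1)/2$. So for $e\gg0$ we have
$\reg(I)/\gamma(I)<(\ell+1)/2$, and then $\rho(I)=(\ell+1)/2$ by
Theorem \ref{main}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
The lower bound in \eqref{BHineq} is in \cite{BH}, and a linear resolution
means that $\alpha(I)=\reg(I)$. So only the upper bound needs proof. By
Theorem \ref{main} we may assume $n\ge4$. Put $h=N-n$ and $d=\reg(I)$. It
suffices to show that $d/\gamma(I)\ge(n+2)/4$.

The normal bundle of $X$ is globally generated, so the conormal bundle
injects into $\OO_X^h$. Hence
$h^0((\OO/\cI^m)(t))\le\binom{m+h-1}{h}h^0(\OO_X(t))$. Comparing this with
$\binom{t+N}{N}$, as $m$ and $t$ grow with fixed ratio, gives
$\gamma(I)^h\le\binom Nn\deg X$. A general $\PP^h$ meets $X$ in a $d$-regular
set of points, so
$$\deg X\le\binom{d+h}{h}\le\bigl(2.72\,(d+h)/h\bigr)^h.$$
Since $n/h\le1/4$, we also have
$\binom Nn^{1/h}\le(1+n/h)(1+h/n)^{n/h}\le1.87$. Therefore
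$$\frac{\gamma(I)}d\le5.1\Bigl(\frac1h+\frac1d\Bigr)\le\frac{2.55}{n}
\le\frac4{n+2},$$
where the last inequality uses $n\ge4$.
\end{proof}

\section{An Example and Some Questions}

The local hypothesis in Theorem \ref{main} cannot be omitted, even in
dimension $1$.

\begin{Ex}\label{lines}
Let $K=(xy,xz,yz)$ be the ideal of three concurrent lines in $\PP^3$. Let $P$
be the ideal of a point on none of them, and let $I=K\cap P^s$. At the common
point of the lines, $(xyz)^a$ lies in the $2a$th symbolic power, but not in
the $r$th power if $2r>3a$. So $\rho(I)\ge4/3$. On the other hand,
$\gamma(I)\ge s$. Some quadric in $K$ is not in $P$, so $K+P^s$ contains all
forms of degree $s+1$, and $\reg(I)\le s+2$. Thus
$\rho(I)>\reg(I)/\gamma(I)$ for $s\ge7$.
\end{Ex}

We leave two questions open. First, the subschemes of Theorem \ref{sharp} are
not reduced, and we do not know whether a smooth variety can violate
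\eqref{BHineq}. By Corollary \ref{smooth}, such a variety in characteristic
$0$ would have dimension $n\ge4$, and either its codimension or its
regularity would be less than $4n$. Second, the splitting in
Lemma \ref{local}(b) uses characteristic $0$. We do not know the optimal
constant in Theorem \ref{main}(b) in positive characteristic.

\begin{thebibliography}{BHM}

\bibitem[ABW]{ABW} K. Akin, D. Buchsbaum and J. Weyman, {\it Schur functors
and Schur complexes}, Adv. Math. 44 (1982), 207--278.

\bibitem[BHM]{BHM} S. Bisui, H. T. H\`a and D. Mahato, {\it Stable Harbourne
conjecture and expected resurgence}, arXiv:2612.03012.

\bibitem[BH]{BH} C. Bocci and B. Harbourne, {\it Comparing powers and
symbolic powers of ideals}, J. Algebraic Geom. 19 (2010), 399--417.

\bibitem[CS]{CS} S.-S. Chern and J. Simons, {\it Characteristic forms and
geometric invariants}, Ann. of Math. 99 (1974), 48--69.

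\bibitem[EHL]{EHL} L. Ein, H. T. H\`a and R. Lazarsfeld, {\it Saturation
bounds for smooth varieties}, Algebra Number Theory 16 (2022);
arXiv:2104.01218.

\bibitem[ELS]{ELS} L. Ein, R. Lazarsfeld and K. Smith, {\it Uniform bounds
and symbolic powers on smooth varieties}, Invent. Math. 144 (2001), 241--252.

\bibitem[GGP]{GGP} A. V. Geramita, A. Gimigliano and Y. Pitteloud,
{\it Graded Betti numbers of some embedded rational $n$-folds}, Math. Ann.
301 (1995), 363--380.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, {\it On a theorem
of Castelnuovo, and the equations defining space curves}, Invent. Math. 72
(1983), 491--506.

\bibitem[GHV]{GHV} E. Guardo, B. Harbourne and A. Van Tuyl, {\it Asymptotic
resurgences for ideals of positive dimensional subschemes of projective
space}, Adv. Math. 246 (2013), 114--127.

\bibitem[HH]{HH} M. Hochster and C. Huneke, {\it Comparison of symbolic and
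ordinary powers of ideals}, Invent. Math. 147 (2002), 349--369.

\bibitem[JW]{JW} T. J\'ozefiak and J. Weyman, {\it Representation-theoretic
interpretation of a formula of D. E. Littlewood}, Math. Proc. Cambridge
Philos. Soc. 103 (1988), 193--196.

\bibitem[Si]{Si} S. Sigg, {\it Laplacian and homology of free two-step
nilpotent Lie algebras}, J. Algebra 185 (1996), 144--161.

\end{thebibliography}

\end{document}
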